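\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Restrictions of B\'ekoll\'e--Bonami weights]{Restrictions of B\'ekoll\'e--Bonami weights without factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{B\'ekoll\'e--Bonami weights, bounded hyperbolic oscillation, Wolff's restriction theorem}
\subjclass[2020]{46E30 (Primary); 42B25, 47B38 (Secondary)}

\begin{document}

\begin{abstract}
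We give a short proof of the restriction theorem of Dayan, Llinares and Perfekt for B\'ekoll\'e--Bonami weights of bounded hyperbolic oscillation. The extension comes from a one-line recursion and is estimated with Fubini's theorem and H\"older's inequality. The original statement turns out to be false for some thin subsets of the disc. We prove it as stated for thick subsets, and in a corrected form for every subset of positive measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$. The Muckenhoupt class $A_p$ of the unit circle $\T$ consists of the weights $w$ for which
\[
\left(\frac1{|I|}\int_I w\right)\left(\frac1{|I|}\int_I w^{-\frac1{p-1}}\right)^{p-1}
\]
is bounded over all arcs $I$, length being normalized so that $|\T|=1$. For $A_1$ one asks that the Hardy--Littlewood maximal function of $w$ be at most a constant times $w$ almost everywhere. Let $A_{p,\Omega}$ be the class obtained by integrating over $I\cap\Omega$ only, while keeping the factors $1/|I|$. The traces of $A_p$ are described by the following result.

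\begin{theo}[Wolff, see {\cite[Chapter IV]{GR}}]\label{theo:wolff}
Let $1\le p<\infty$. A weight $w$ on a measurable set $\Omega\subset\T$ agrees almost everywhere on $\Omega$ with an $A_p$ weight if and only if $w^q\in A_{p,\Omega}$ for some $q>1$.
\end{theo}

This note concerns the same problem in the unit disc $\D$, with normalized area measure $A$. The Carleson square over an arc $I$ and its top half are
\[
S(I):=\{z\in\D: z/|z|\in I,\ 1-|z|<|I|\},\quad
T(I):=\{z\in S(I):1-|z|>|I|/2\},
\]
and we write
\[
\av{f}{I}:=\frac1{A(S(I))}\int_{S(I)}f\,dA .
\]
A weight on a measurable set $\Omega\subset\D$ is a measurable function $w\colon\Omega\to(0,\infty)$. For $p>1$, it belongs to $B_{p,\Omega}$ if
\[
[w]_{B_{p,\Omega}}:=\sup_{I}\ \av{w\chi_\Omega}{I}\,\av{w^{-\frac1{p-1}}\chi_\Omega}{I}^{p-1}<\infty .
\]
It belongs to $B_{1,\Omega}$ if
\[
M_\Omega w(z):=\sup_{S(I)\ni z}\av{w\chi_\Omega}{I}\le Cw(z)\qquad\text{for a.e. } z\in\Omega,
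\]
and then $[w]_{B_{1,\Omega}}$ is the least such $C$. For $\Omega=\D$ we drop the subscript and obtain the classes $B_p$ of B\'ekoll\'e and Bonami \cite{BB}.

We say that $w$ has \emph{bounded hyperbolic oscillation} if there is a constant $L$ such that
\begin{equation}\label{eq:bho}
w(z)\le L\,w(\zeta)\qquad\text{for all arcs $I$ and all } z,\zeta\in\Omega\cap T(I).
\end{equation}
Aleman, Pott and Reguera \cite{APR} showed that this condition restores the self-improvement property, which general $B_p$ weights lack. See \cite{LN,MP} for later developments.

Dayan, Llinares and Perfekt \cite[Theorem 1.3]{DLP} state that conditions (1) and (2) of Theorem~\ref{theo:main} below are equivalent for every $\Omega$ of positive measure. \emph{In that generality the statement is false.} The weight $(1-|z|)^{-2}$ on a sufficiently narrow cusp satisfies (2), but none of its extensions of bounded hyperbolic oscillation is integrable (Example~\ref{ex:cusp}). The reason is that such an extension is determined, up to a constant, on the whole of each top half that meets $\Omega$ in positive measure, whereas (2) only sees the part lying in $\Omega$.

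One can therefore either ask that $\Omega$ fill a fixed portion of top halves, or fill them in. We call $\Omega$ \emph{thick} if there is $c>0$ such that almost every $z\in\Omega$ lies in some $T(I)$ with
\begin{equation}\label{eq:thick}
A(\Omega\cap T(I))\ge c\,A(T(I)).
\end{equation}
For instance, every measurable union of top halves is thick. For general $\Omega$, consider the top halves of the half-open dyadic arcs, which partition $\D$ up to a null set. Let $\widetilde\Omega$ be the union of those that meet $\Omega$ in positive measure, and on each such $T(I)$ put
\[
\widetilde w:=\frac1{A(\Omega\cap T(I))}\int_{\Omega\cap T(I)}w\,dA .
\]

\begin{theo}\label{theo:main}
Let $1\le p<\infty$, let $\Omega\subset\D$ have positive measure, and let $w$ be a weight of bounded hyperbolic oscillation on $\Omega$. Consider the following conditions.
\begin{enumerate}
\item Some $W\in B_p$ of bounded hyperbolic oscillation equals $w$ almost everywhere on $\Omega$.
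\item $w^q\in B_{p,\Omega}$ for some $q>1$.
\item $\widetilde w^{\,q}\in B_{p,\widetilde\Omega}$ for some $q>1$.
\end{enumerate}
For every $\Omega$, conditions \textup{(1)} and \textup{(3)} are equivalent and imply \textup{(2)}. If $\Omega$ is thick, all three are equivalent.
\end{theo}

For thick sets the equivalence of (1) and (2) is the assertion of \cite{DLP}, and only the proof is new. For any set, (2) still gives an extension in $B_p$, although possibly not one of bounded hyperbolic oscillation (Corollary~\ref{coro:rough}).

The argument of \cite{DLP}, the only earlier one we know, follows the classical route to Theorem~\ref{theo:wolff}, for which see also \cite{KM}. It uses two shifted dyadic grids to obtain weighted bounds for $M_\Omega$, factors the weight by the iteration of \cite{CJR}, and extends the factors by a version of the Coifman--Rochberg lemma \cite{CR}. We use none of these steps. Condition (2) says that a lower average $a(I)$ of $w$ never exceeds an upper average $b(I)$. Starting from $\T$ and passing to ever shorter arcs, we let
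\[
v(I):=\text{the point of $[a(I),b(I)]$ closest to $v(2I)$}.
\]
Read as a function on the disc, $v$ is the required weight, up to a bounded factor.

The recursion is the discrete play operator from the theory of hysteresis \cite{KP}, and the proof of Lemma~\ref{lemma:neighbours} adapts the familiar stability of that operator in the supremum norm. Placing a weight between two obstacles is in the spirit of Neugebauer's insertion theorem \cite{N}, and Lemma~\ref{lemma:average} takes over the role of the Coifman--Rochberg lemma. No result from these works is needed in the proofs.

Section~\ref{sec:bho} contains the self-improvement lemma behind the necessity of (2) and (3). The construction occupies Section~\ref{sec:insertion}, and Theorem~\ref{theo:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:thin} deals with thin sets.

\subsection*{Notation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the arcs and points involved, and $X\simeq Y$ if also $Y\lesssim X$. We identify $\T$ with $\mathbb R/\mathbb Z$ and give $z=(1-t)e^{2\pi ix}$ the coordinates $(x,t)$. Then $dA=2(1-t)\,dx\,dt$, whence
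\[
|I|^2\le A(S(I))\le 2|I|^2,\qquad A(T(I))\ge\tfrac14A(S(I)).
\]
The arc with centre $x$ and length $t\le 1$ is $I(x,t)$. For $\lambda\ge1$, the arc $\lambda I$ is concentric with $I$ and has length $\min\{1,\lambda|I|\}$. An arc of length $1$ is identified with $\T$.

\section{Weights of bounded hyperbolic oscillation}\label{sec:bho}

We need just one property of these weights. It is due to Aleman, Pott and Reguera \cite{APR}, and we include a direct proof.

\begin{lemma}\label{lemma:self}
If $W\in B_p$ has bounded hyperbolic oscillation, then $W^q\in B_p$ for some $q>1$.
\end{lemma}

\begin{proof}
Let $U=W$ or, when $p>1$, $U=W^{-1/(p-1)}$. Write $U_I$ for the value of $U$ at a chosen point of $T(I)$, and $L$ for the constant of $U$ in \eqref{eq:bho}. Integrating over $T(I)$ alone gives $\av UI\gtrsim U_I$ for both choices of $U$. The $B_p$ condition then gives $\av UI\lesssim U_I$. Hence there is $\delta\in(0,1)$ such that
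\[
\int_{T(J)}U\,dA\ge\delta\int_{S(J)}U\,dA\qquad\text{for every arc } J.
\]

Fix $I$ and let $E_k:=\{(x,t)\in S(I):t<2^{-k}|I|\}$. This set is a disjoint union of $2^k$ Carleson squares, whose top halves make up $E_k\setminus E_{k+1}$ up to a null set. Therefore $\int_{E_k}U\,dA\le(1-\delta)^k\int_{S(I)}U\,dA$. Two points $(x,t)$ and $(x,\sqrt2\,t)$ with $\sqrt2\,t<1$ share a top half, so $U\le L^{2k+1}U_I$ almost everywhere on $E_k\setminus E_{k+1}$. If $q>1$ is so close to $1$ that $L^{2(q-1)}(1-\delta)<1$, we get
\[
\av{U^q}I\le\sum_{k\ge0}\big(L^{2k+1}U_I\big)^{q-1}(1-\delta)^k\av UI\lesssim\av UI^q .
\]
For $p>1$, use this for both choices of $U$ with a common $q$. For $p=1$, it gives $M(W^q)\lesssim(MW)^q\lesssim W^q$ almost everywhere.
\end{proof}

\section{Insertion between restricted averages}\label{sec:insertion}

In this section we construct the weight from which the extension is made. We assume only that $A(\Omega)>0$ and that $w^q\in B_{p,\Omega}$ for some $q>1$. In particular, \eqref{eq:bho} is not assumed.

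Put $K:=[w^q]_{B_{p,\Omega}}^{1/q}$ and
\[
a(I):=\av{w^q\chi_\Omega}I^{1/q},\qquad
b(I):=\begin{cases}
K\,\av{w^{-\frac q{p-1}}\chi_\Omega}I^{-\frac{p-1}q},&p>1,\\[4pt]
K\,\essinf_{S(I)\cap\Omega}w,&p=1,
\end{cases}
\]
with $b(I)=\infty$ if $S(I)\cap\Omega$ is null. The hypothesis gives $a(I)\le b(I)$ for all $I$, and $0<a(\T)<\infty$. Directly from the definitions,
\begin{equation}\label{eq:mono}
a(J)\lesssim a(I)\quad\text{and}\quad b(I)\lesssim b(J)\qquad\text{if } J\subset I,\ |I|\le16|J|.
\end{equation}
Since finitely many doublings turn any arc into $\T$, we may define
\[
v(\T):=a(\T),\qquad v(I):=\max\big\{a(I),\min\{v(2I),b(I)\}\big\}.
\]
For every $I$, including $I=\T$, we have
\begin{gather}
a(I)\le v(I)\le b(I),\label{eq:between}\\
\min\{b(I),v(2I)\}\le v(I)\le\max\{a(I),v(2I)\}.\label{eq:lazy}
\end{gather}

Call two arcs $I$ and $J$ \emph{neighbours} if their closures meet and $\frac12\le|I|/|J|\le2$. In that case $I\subset8J$ and $J\subset 8I$, and $2I$ and $2J$ are neighbours as well.

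\begin{lemma}\label{lemma:neighbours}
The function $v$ is positive and finite, and $v(I)\simeq v(J)$ whenever $I$ and $J$ are neighbours.
\end{lemma}

\begin{proof}
By \eqref{eq:mono} and \eqref{eq:between}, $a(I)\lesssim v(2I)\lesssim b(I)$. So \eqref{eq:lazy} gives $v(I)\simeq v(2I)$, and in particular $0<v(I)<\infty$. For neighbours $I$ and $J$ it follows that
\[
a(I)\lesssim a(8J)\le v(8J)\simeq v(J),\qquad v(I)\simeq v(8I)\le b(8I)\lesssim b(J).
\]
Fix $C\ge1$ such that $a(I)\le Cv(J)$ and $v(I)\le Cb(J)$ for all neighbours.

Suppose that $v(I)>Cv(J)$ for some pair of neighbours. Then $v(I)>a(I)$ and $v(J)<b(J)$, so \eqref{eq:lazy} forces
\[
v(2I)\ge v(I)>Cv(J)\ge Cv(2J).
\]
Thus $2I$, $2J$ is another such pair. Repeating, we arrive at $v(\T)>Cv(\T)$, which is absurd.
\end{proof}

We now pass from arcs to points by setting
\[
V(x,t):=v(I(x,t)).
\]
This is a measurable function on $\D$. Indeed, $a(I(x,t))$ is continuous, $b(I(x,t))$ is upper semicontinuous, and the recursion has finite depth on compact subsets of $\D$.

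\begin{lemma}\label{lemma:average}
For every arc $I$ we have $\av VI\lesssim v(I)$, and
\begin{equation}\label{eq:dual}
\av{V^{-\frac1{p-1}}}I\lesssim v(I)^{-\frac1{p-1}}\quad\text{if } p>1,\qquad
\inf_{S(I)}V\gtrsim v(I)\quad\text{if } p=1.
\end{equation}
\end{lemma}

\begin{proof}
Write $h=|I|$, $f=w\chi_\Omega$ and $a(x,t)=a(I(x,t))$. Given $(x,t)\in S(I)$, let $n\ge0$ be the largest integer with $2^nt<h$. The arcs $I(x,2^kt)$, $0\le k\le n$, lie in $2I$, and the last of them is a neighbour of $I$. Iterating the upper bound in \eqref{eq:lazy} and using Lemma~\ref{lemma:neighbours}, we find
\[
V(x,t)\lesssim v(I)+\sum_{k\ge0:\ 2^kt<h}a(x,2^kt).
\]
Integrate over $S(I)$, substituting $s=2^kt$ in the $k$-th term. Since $\sum_k2^{-k}=2$,
\begin{equation}\label{eq:integrated}
\av VI\lesssim v(I)+\frac1{h^2}\int_0^h\!\!\int_I a(x,s)\,dx\,ds .
\end{equation}
For fixed $s<h$, the squares $S(I(x,s))$, $x\in I$, lie in $S(2I)$ and have area at least $s^2$. A given point belongs to them only for $x$ in a set of length at most $s$. By Fubini's theorem,
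\[
\int_Ia(x,s)^q\,dx\le\frac1s\int_{S(2I)}f^q\,dA\le\frac{8h^2}s\,a(2I)^q .
\]
H\"older's inequality gives $\int_Ia(x,s)\,dx\le h\,(8h/s)^{1/q}a(2I)$. As $q>1$, this is integrable in $s$, and the last term of \eqref{eq:integrated} is $\lesssim a(2I)\le v(2I)\simeq v(I)$. Hence $\av VI\lesssim v(I)$.

We have used only that $v$ is comparable on neighbours and that
\[
\av{f^q}J^{1/q}\le v(J)\le\max\big\{\av{f^q}J^{1/q},v(2J)\big\}\qquad\text{for all } J.
\]
If $p>1$, then by \eqref{eq:between} and \eqref{eq:lazy} the same properties hold with $v^{-1/(p-1)}$ in place of $v$ and $f=(Kw)^{-1/(p-1)}\chi_\Omega$, because now $\av{f^q}J^{1/q}=b(J)^{-1/(p-1)}$. This proves \eqref{eq:dual} for $p>1$.

If $p=1$, then $b(J)\ge b(2I)\ge v(2I)$ for all $J\subset2I$. Iterating the lower bound in \eqref{eq:lazy} gives, for $(x,t)\in S(I)$,
\[
V(x,t)\ge\min\{v(2I),v(I(x,2^nt))\}\gtrsim v(I).\qedhere
\]
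\end{proof}

\begin{theo}\label{theo:insertion}
The weight $V$ belongs to $B_p$, has bounded hyperbolic oscillation, and satisfies
\[
a(I)\lesssim V(z)\lesssim b(I),\qquad z\in T(I).
\]
\end{theo}

\begin{proof}
Lemma~\ref{lemma:average} gives $V\in B_p$. If $z=(x,t)\in T(I)$, then $I(x,t)$ is a neighbour of $I$, so $V(z)\simeq v(I)$. Together with \eqref{eq:between}, this gives the other two claims.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

By \eqref{eq:bho}, $\widetilde w$ is positive and finite, and $\widetilde w\simeq w$ on $\Omega\cap\widetilde\Omega$. The set $\Omega\setminus\widetilde\Omega$ is null.

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)} and \textup{(3)}]
By Lemma~\ref{lemma:self}, $W^q\in B_p$ for some $q>1$. Restricting to $\Omega$ gives (2). On each dyadic top half in $\widetilde\Omega$, the constant $\widetilde w$ is an average of values that $W$ takes there. Hence $\widetilde w\simeq W$ on $\widetilde\Omega$, and restricting to $\widetilde\Omega$ gives (3).
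\end{proof}

\begin{proof}[Proof that \textup{(2)} implies \textup{(1)} for thick $\Omega$]
Let $V$ be given by Theorem~\ref{theo:insertion}. Almost every $z\in\Omega$ lies in a top half $T(I)$ satisfying \eqref{eq:thick}. Then $w\simeq w(z)$ on the set $\Omega\cap T(I)$, whose area is at least $\frac c4A(S(I))$. Discarding the rest of $S(I)\cap\Omega$ in the definitions of $a(I)$ and $b(I)$, we obtain
\begin{equation}\label{eq:pinch}
w(z)\lesssim a(I)\lesssim V(z)\lesssim b(I)\lesssim w(z).
\end{equation}
So $V\simeq w$ on a subset $\Omega_0$ of full measure in $\Omega$. Let $W:=w$ on $\Omega_0$ and $W:=V$ elsewhere. Then $W\simeq V$ throughout $\D$, and therefore $W$ is a $B_p$ weight of bounded hyperbolic oscillation.
\end{proof}

\begin{proof}[Proof that \textup{(3)} implies \textup{(1)}]
Apply Theorem~\ref{theo:insertion} to $\widetilde w$ and $\widetilde\Omega$. Each $z\in\widetilde\Omega$ lies in a dyadic top half $T(I)\subset\widetilde\Omega$ on which $\widetilde w$ is constant, so \eqref{eq:pinch} holds for $\widetilde w$. Thus $V\simeq\widetilde w\simeq w$ on $\Omega_0:=\Omega\cap\widetilde\Omega$, and we define $W$ as before.
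\end{proof}

\section{Restrictions to thin sets}\label{sec:thin}

We finish by examining condition (2) when $\Omega$ is not thick. First, it need not imply (1), for any $p$.

\begin{example}\label{ex:cusp}
Let
\[
\Omega:=\{(x,t):0<t<1/2,\ 0<x<t^5\},\qquad w(x,t):=t^{-2}.
\]
Then \eqref{eq:bho} holds with $L=4$. For every arc $I$,
\[
\int_{S(I)\cap\Omega}w^2\,dA\le2\int_0^{|I|}t^{-4}\,t^5\,dt=|I|^2\le A(S(I)).
\]
Since also $w\ge1$, we have $w^2\in B_{p,\Omega}$ for all $1\le p<\infty$. So (2) holds.

Suppose that $W$ has bounded hyperbolic oscillation on $\D$, with constant $L'$, and equals $w$ almost everywhere on $\Omega$. For $k\ge1$ let $I_k=[0,2^{-k})$. The set $\Omega\cap T(I_k)$ has positive area and $w\ge4^k$ on it, so $W\ge4^k/L'$ on all of $T(I_k)$. These top halves are disjoint and $A(T(I_k))\ge4^{-k-1}$. Hence $\int_\D W\,dA=\infty$, and $W$ belongs to no $B_p$.
\end{example}

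\begin{rem}
The proof of \cite[Theorem 4.3]{DLP} starts from the bound $w^q\lesssim M_\Omega(w^q)$ almost everywhere on $\Omega$, which is drawn from \cite[Lemma 2.2]{DLP}. Under \eqref{eq:bho} this bound is correct for thick $\Omega$. It fails in Example~\ref{ex:cusp}, where $M_\Omega(w^2)\le1$ and $w$ is unbounded. The failure of such pointwise bounds for Carleson squares, in the case of irregular weights on the whole disc, is discussed in \cite{MP}.
\end{rem}

Second, our construction identifies what (2) does characterize on an arbitrary set.

\begin{coro}\label{coro:rough}
Let $1\le p<\infty$ and let $w$ be any weight on a set $\Omega\subset\D$ of positive measure. Then $w^q\in B_{p,\Omega}$ for some $q>1$ if and only if $w$ has an extension $W$ to $\D$ with $W^s\in B_p$ for some $s>1$.
\end{coro}

\begin{proof}
The ``if'' part follows by restriction. For the converse, fix $1<s<q$. Replacing $w$ by $w^s$ and $q$ by $q/s$, it suffices to find an extension in $B_p$. Let $W:=w$ on $\Omega$ and $W:=V$ elsewhere, with $V$ as in Section~\ref{sec:insertion}. By H\"older's inequality, \eqref{eq:between} and Lemma~\ref{lemma:average},
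\[
\av WI\le a(I)+\av VI\lesssim v(I).
\]
For $p>1$, in the same way,
\[
\av{W^{-\frac1{p-1}}}I\le\big(K/b(I)\big)^{\frac1{p-1}}+\av{V^{-\frac1{p-1}}}I\lesssim v(I)^{-\frac1{p-1}},
\]
so $W\in B_p$. For $p=1$ we have $W\gtrsim v(I)\gtrsim\av WI$ almost everywhere on $S(I)$, by \eqref{eq:dual} and the definition of $b(I)$. Up to a constant, $MW$ can be computed from the countably many arcs with rational endpoints. Hence $W\in B_1$.
\end{proof}

\end{document}
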